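\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amssymb,amsmath,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Modified-CS: A Short Proof of Exact Reconstruction under a Sharp Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Vaswani and Lu on exact reconstruction of a sparse signal with partially known support. Its original proof projects out the known columns and builds a dual certificate as an infinite series. We prove it using one elementary inequality and two inner products. The proof needs no certificate, projection or matrix inverse, and it does not decompose the tail of the error into blocks or into a convex combination of sparse vectors. It also shows more. If the known set has $k$ elements and misses $u$ elements of the support, then $\delta_k<1$ and $\delta_u+\theta_{u,u}+2\theta_{k,u}^2/(1-\delta_k)<1$ suffice, where $\delta$ and $\theta$ are the restricted isometry and orthogonality constants. This is strictly weaker than the original hypothesis. For every $k,u\ge1$, reconstruction can fail when the second inequality becomes an equality.
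\end{abstract}

\section{Introduction}

In this work, we give a short proof of the exact reconstruction theorem for modified compressive sensing (modified-CS). The task is to recover a sparse vector from noiseless linear measurements, with the help of a set $T$ that approximates its support. For instance, $T$ may be the support found in the previous frame of an image sequence. Modified-CS, due to Vaswani and Lu \cite{modcs}, minimizes the $\ell_1$ norm of the entries outside $T$ over all vectors that fit the data.

The main result of \cite{modcs}, restated below as Theorem \ref{thmVL}, says when this program returns the true signal (see also the review \cite{review}). It was proved by the dual certificate method of Cand\`es and Tao \cite{decodinglp}. An approximate certificate is built in the orthogonal complement of the known columns, and is then corrected infinitely many times.

Later work studied the reconstruction error directly, under other hypotheses. Jacques \cite{jacques} and Friedlander et al.\ \cite{friedlander} adapt the argument for ordinary compressive sensing (CS) that cuts the error into sorted blocks, e.g.\ see \cite{candes_rip}. Bandeira et al.\ \cite{bandeira} put their assumptions on the projected matrix. The preprint \cite{chretien} considers isometry assumptions of lower order, and Herzet et al.\ \cite{herzet} give a tight condition in terms of coherence.

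The work closest to ours concerns the case of empty $T$. Cai and Zhang \cite{caizhang} showed that $\delta_s+\theta_{s,s}<1$ is a sharp condition for recovering $s$-sparse vectors. Xu and Xu \cite{xuxu} gave a short derivation of this from a decomposition theorem, proved by a recursive construction, which writes the tail of the error as a convex combination of sparse vectors. Chen and Li \cite{chenli} extended the results of \cite{caizhang} to weighted $\ell_1$ minimization, with conditions of a different form from those in \cite{modcs}.

We start from the error vector, as these authors do, and make two simplifications. {\em First, we do not project out the known columns.} The error on $T$ is kept as a second unknown. This gives two scalar inequalities, and eliminating one unknown produces exactly the ratio that appears in \cite{modcs}. {\em Second, we do not decompose the tail of the error.} We sort the correlations against which it is summed and subtract the $u$-th largest one. This proves the key estimate of Cai and Zhang \cite[Lemma 5.1]{caizhang} in a few lines. The inequality used in that step is classical: it expresses the duality between the sum of the $u$ largest magnitudes and the norm $\max(\|\cdot\|_\infty,\|\cdot\|_1/u)$ \cite[Ch.~IV]{bhatia}. These norms were used in CS by Juditsky and Nemirovski \cite{juditsky}. Our proof of the theorem relies on none of the results just cited.

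Notation and the problem definition come next. Sec.~\ref{exact} contains the result and its complete proof. In Sec.~\ref{compare}, we compare the proof and the sufficient condition with earlier ones. Sec.~\ref{conclusions} concludes.

\subsection{Notation}

We keep the notation of \cite{modcs}. A prime denotes transpose. The matrix $A$ is real, of size $m\times n$, with columns $A_j$. For $Q\subseteq\{1,\dots,n\}$, we write $|Q|$ for its size, $Q^c$ for its complement, and $A_Q$, $\beta_Q$ for the columns of $A$ and the entries of a vector $\beta$ that it indexes.

The restricted isometry and orthogonality constants \cite{decodinglp}, $\delta_S$ and $\theta_{S_1,S_2}$, are the least nonnegative numbers such that
\begin{equation}
(1-\delta_S)\|c\|_2^2\le\|A_Qc\|_2^2\le(1+\delta_S)\|c\|_2^2
\label{def_delta}
\end{equation}
for all $c$ whenever $|Q|\le S$, and
\begin{equation}
|c_1'A_{Q_1}'A_{Q_2}c_2|\le\theta_{S_1,S_2}\|c_1\|_2\|c_2\|_2
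\label{def_theta}
\end{equation}
for all $c_1,c_2$ whenever $Q_1,Q_2$ are disjoint and $|Q_i|\le S_i$. Both are non-decreasing in their indices and vanish when an index is zero. Also, $\theta_{S_1,S_2}=\theta_{S_2,S_1}$.

\subsection{Problem Definition}

We are given $y=Ax$ and a set $T$ of size $k$. Let $N$ be the support of $x$, let $\Delta:=N\setminus T$ be its unknown part, and let $u:=|\Delta|$. The set $T$ may contain wrong indices, $\Delta_e:=T\setminus N$, so that $N=(T\cup\Delta)\setminus\Delta_e$. Modified-CS is the program
\begin{equation}
\min_\beta\ \|\beta_{T^c}\|_1\quad\text{subject to}\quad A\beta=y.
\label{modcs}
\end{equation}

\section{Exact Reconstruction Result}
\label{exact}

In Sec.~\ref{result}, we state the theorem of \cite{modcs} and deduce it from a stronger one. The stronger theorem is proved in Sec.~\ref{mainproof} with the help of one lemma, whose proof is in Sec.~\ref{lemmaproof}.

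\subsection{Exact Reconstruction Result: modified-CS}
\label{result}

\begin{theorem}[Vaswani and Lu {\cite[Theorem 1]{modcs}}]
\label{thmVL}
Let $x$, $y$, $T$, $k$, $u$ be as above. Suppose that
\begin{enumerate}
\item $\delta_{k+u}<1$ and $\delta_{2u}+\delta_k+\theta_{k,2u}^2<1$, and
\item $a_k(2u,u)+a_k(u,u)<1$, where
\[
a_k(S,\check S):=\frac{\theta_{\check S,S}+\frac{\theta_{\check S,k}\,\theta_{S,k}}{1-\delta_k}}{1-\delta_S-\frac{\theta_{S,k}^2}{1-\delta_k}}.
\]
\end{enumerate}
Then (\ref{modcs}) has $x$ as its unique minimizer.
\end{theorem}

We will prove the following.

\begin{theorem}[Exact Reconstruction]
\label{thmmain}
The conclusion of Theorem \ref{thmVL} holds whenever $\delta_k<1$ and
\begin{equation}
\rho:=\delta_u+\theta_{u,u}+\frac{2\theta_{k,u}^2}{1-\delta_k}<1.
\label{cond}
\end{equation}
\end{theorem}

\smallskip
{\em Proof of Theorem \ref{thmVL} from Theorem \ref{thmmain}.}
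Condition 1 gives $\delta_k<1$ and, for $S\le2u$,
\[
(1-\delta_S)(1-\delta_k)\ge1-\delta_{2u}-\delta_k>\theta_{k,2u}^2\ge\theta_{S,k}^2.
\]
So both ratios in condition 2 have positive denominators. Hence $a_k(2u,u)\ge0$, and therefore $a_k(u,u)<1$. Multiplying this by the denominator of $a_k(u,u)$ gives (\ref{cond}). $\blacksquare$

\smallskip
A condition on a single isometry constant follows from the bound $\theta_{S_1,S_2}\le\delta_{S_1+S_2}$ \cite{decodinglp}. If $u\le k$ and $\delta:=\delta_{k+u}<1$, it gives $\rho\le2\delta+2\delta^2/(1-\delta)=2\delta/(1-\delta)$.

\begin{corollary}[Exact Reconstruction]
If $u\le k$ and $\delta_{k+u}<1/3$, then (\ref{modcs}) has $x$ as its unique minimizer.
\end{corollary}

The corresponding requirement in \cite[Corollary 1]{modcs} is $u\le k$ and $\delta_{k+2u}<1/5$.

\subsection{Proof of Theorem \ref{thmmain}: Main Lemma and Complete Proof}
\label{mainproof}

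The lemma extends (\ref{def_theta}) to a vector that need not be sparse, but is bounded in both $\ell_1$ and $\ell_\infty$. Its statement is due to Cai and Zhang \cite[Lemma 5.1]{caizhang}. We prove it directly in Sec.~\ref{lemmaproof}.

\begin{lemma}
\label{tail}
Let $Q$ and $R$ be disjoint, with $|Q|\le S$, and let $u\ge1$ be an integer. If $r\in\mathbb{R}^{|R|}$ satisfies $\|r\|_\infty\le\alpha$ and $\|r\|_1\le u\alpha$, then, for every $c\in\mathbb{R}^{|Q|}$,
\[
|c'A_Q'A_Rr|\le\theta_{S,u}\,\|c\|_2\,\alpha\sqrt u.
\]
\end{lemma}

\smallskip
{\em Proof of Theorem \ref{thmmain}.}
Let $A\beta=y$ and $\|\beta_{T^c}\|_1\le\|x_{T^c}\|_1$. We must show that $h:=\beta-x$ is zero. We have $Ah=0$ and, since $x$ vanishes on $T^c\setminus\Delta$,
\begin{align}
\|h_{T^c\setminus\Delta}\|_1&=\|\beta_{T^c}\|_1-\|\beta_\Delta\|_1\nonumber\\
&\le\|x_\Delta\|_1-\|\beta_\Delta\|_1\le\|h_\Delta\|_1.
\label{cone}
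\end{align}
If $u=0$, this says that $h_{T^c}=0$, and then $\delta_k<1$ gives $h_T=0$. So assume that $u\ge1$.

Let $D\subseteq T^c$ index $u$ entries of $h_{T^c}$ of largest magnitude, and set
\[
R:=T^c\setminus D,\qquad p:=\|h_T\|_2,\qquad q:=\|h_D\|_2.
\]
No entry of $h_R$ is larger in magnitude than an entry of $h_D$, and (\ref{cone}) remains true with $D$ in place of $\Delta$. Thus
\begin{equation}
\|h_R\|_\infty\le q/\sqrt u,\qquad\|h_R\|_1\le\|h_D\|_1\le q\sqrt u,
\label{hR}
\end{equation}
and Lemma \ref{tail} applies to $r=h_R$ with $\alpha\sqrt u=q$.

Now take the inner product of
\[
A_Th_T+A_Dh_D+A_Rh_R=0
\]
first with $A_Th_T$ and then with $A_Dh_D$. Each time, bound the squared norm by (\ref{def_delta}), the cross term between $T$ and $D$ by (\ref{def_theta}), and the term containing $h_R$ by Lemma \ref{tail}. This gives
\begin{align}
(1-\delta_k)p^2&\le\theta_{k,u}\,pq+\theta_{k,u}\,pq,\label{first}\\
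(1-\delta_u)q^2&\le\theta_{k,u}\,pq+\theta_{u,u}\,q^2.\label{second}
\end{align}
By (\ref{first}), $p\le2\theta_{k,u}\,q/(1-\delta_k)$. Substituting this in (\ref{second}) gives $q^2\le\rho q^2$, so $q=0$. Then $p=0$, and $h_R=0$ by (\ref{hR}). Hence $h=0$. $\blacksquare$

\subsection{Proof of Lemma \ref{tail}}
\label{lemmaproof}

For $j\in R$, let $g_j:=|c'A_Q'A_j|$. Label the elements of $R$ as $1,2,\dots,|R|$ so that $g_1\ge g_2\ge\cdots$, and set $g_j=r_j=0$ for $j>|R|$. The difference $g_j-g_u$ is nonnegative for $j\le u$ and nonpositive for $j>u$. Therefore
\begin{align}
|c'A_Q'A_Rr|&\le\sum_jg_j|r_j|=g_u\|r\|_1+\sum_j(g_j-g_u)|r_j|\nonumber\\
&\le u\alpha g_u+\alpha\sum_{j\le u}(g_j-g_u)=\alpha\sum_{j\le u}g_j.
\label{threshold}
\end{align}
The last sum equals $c'A_Q'A_E\sigma$, where $E$ consists of the first $\min(u,|R|)$ elements of $R$ and $\sigma$ is a vector of signs. By (\ref{def_theta}), it is at most $\theta_{S,u}\|c\|_2\sqrt u$. $\blacksquare$

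\section{Comparison with Earlier Results}
\label{compare}

Theorems \ref{thmVL} and \ref{thmmain} are now fully proved. In Sec.~\ref{compproofs}, we list the steps of earlier arguments that were not needed. In Sec.~\ref{compconds}, we show that (\ref{cond}) is sharp and is strictly weaker than the hypothesis of Theorem \ref{thmVL}.

\subsection{Comparing the proofs}
\label{compproofs}

The proof in \cite{modcs} has four stages.
\begin{enumerate}
\item A strict dual certificate is shown to imply uniqueness.
\item The projection $M=I-A_T(A_T'A_T)^{-1}A_T'$ is introduced, and the restricted eigenvalues and cross-correlations of $MA$ are bounded.
\item A vector is built that acts as a certificate outside a small exceptional set.
\item This construction is iterated. The resulting alternating series is shown to converge, and its cancellations on the exceptional sets are tracked.
\end{enumerate}
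None of these stages occurs in Sec.~\ref{exact}.

The shortest alternative that we can assemble from later work keeps stage 2 and then applies a null space argument for CS to $MA_{T^c}$. That argument needs a decomposition of the tail $h_R$: either into sorted blocks, each compared with its predecessor \cite{candes_rip}, or into a convex combination of sparse vectors \cite[Theorem 2.1]{xuxu}. In our proof, the single inequality (\ref{first}) replaces stage 2, and (\ref{threshold}) replaces the decomposition.

The second saving remains when $T$ is empty. In that case Theorem \ref{thmmain} is the result of \cite{caizhang}, and our argument is that of \cite[Theorem 3.1]{xuxu} with the recursive construction removed.

\subsection{Comparing sufficient conditions}
\label{compconds}

We use matrices whose columns are the vertices of a regular simplex. Matrices of this kind are standard extremal examples, e.g.\ see \cite{herzet,caizhang}. The computations are in the Appendix.

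\begin{proposition}
\label{simplex}
Let $k,u\ge1$ and $n\ge k+2u$. Let $A$ be an $(n-1)\times n$ matrix with unit norm columns whose pairwise inner products all equal $-1/(n-1)$. Then $\delta_k=(k-1)/(n-1)<1$, and the following hold.
\begin{enumerate}
\item If $n>k+2u$, then $\rho<1$.
\item If $n=k+2u$, then $\rho=1$, and for every $T$ of size $k$ there is an $x$ with $|\Delta|=u$ that is not the unique minimizer of (\ref{modcs}).
\item The hypothesis of Theorem \ref{thmVL} fails for $n=k+4u$ and holds for $n=k+5u$.
\end{enumerate}
\end{proposition}

By part 2, {\em the condition $\rho<1$ cannot be relaxed to $\rho\le1$ for any $k,u\ge1$.} By parts 1 and 3, Theorem \ref{thmmain} applies to matrices that Theorem \ref{thmVL} does not cover.

Part 3 also shows that Theorem \ref{thmVL} is not a special case of the result of \cite{jacques}, which requires $\delta_{2u}^2+2\delta_{k+2u}<1$. Indeed, for $n=k+5u$ with $u$ fixed, Theorem \ref{thmVL} applies for every $k$, while $\delta_{k+2u}\ge\delta_k\to1$ as $k\to\infty$.

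\section{Conclusions and Future Directions}
\label{conclusions}

We proved the exact reconstruction theorem for modified-CS from the definitions of $\delta$ and $\theta$. The proof tests the equation $Ah=0$ against two pieces of the error and bounds the remaining piece by (\ref{threshold}). It yields the weaker, sharp condition (\ref{cond}).

Only sparse signals and noiseless measurements were considered here. It would be useful to find the best error constants under (\ref{cond}) for noisy measurements and compressible signals. Another question is whether keeping one unknown per weight class gives sharp conditions for weighted $\ell_1$ minimization.

\appendix[Proof of Proposition \ref{simplex}]

Let $\mu:=1/(n-1)$ and let $\one$ denote a vector of ones. The matrix $(1+\mu)I-\mu\one\one'$ is positive semidefinite of rank $n-1$, with $\one$ in its null space. So a matrix $A$ with this Gram matrix exists, and $A\one=0$.

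For nonempty $Q$, the eigenvalues of $A_Q'A_Q$ are $1-(|Q|-1)\mu$ and, if $|Q|\ge2$, also $1+\mu$. For disjoint $Q_1,Q_2$, every entry of $A_{Q_1}'A_{Q_2}$ is $-\mu$. Thus, for $1\le S\le n$ and $S_1+S_2\le n$,
\[
\delta_S=(S-1)\mu,\qquad\theta_{S_1,S_2}=\mu\sqrt{S_1S_2}.
\]
In particular $1-\delta_S=(n-S)\mu$, and so
\[
1-\rho=\mu\Big(n-2u-\frac{2ku}{n-k}\Big)=\frac{n\mu\,(n-k-2u)}{n-k}.
\]
This proves part 1 and the first claim of part 2.

Let $n=k+2u$. Choose $\Delta\subset T^c$ of size $u$, and let $x$ be the indicator vector of $T\cup\Delta$. Then $\beta=x-\one$ is feasible for (\ref{modcs}) and $\|\beta_{T^c}\|_1=u=\|x_{T^c}\|_1$. This completes part 2.

For part 3, let $n\ge k+4u$ and $S\in\{u,2u\}$. The numerator of $a_k(S,u)$ is $n\mu\sqrt{Su}/(n-k)$ and its denominator is $n\mu(n-k-S)/(n-k)$. Hence
\[
a_k(S,u)=\frac{\sqrt{Su}}{n-k-S}.
\]
The sum in condition 2 of Theorem \ref{thmVL} is therefore $\sqrt2/2+1/3>1$ for $n=k+4u$, and $\sqrt2/3+1/4<1$ for $n=k+5u$. In the latter case condition 1 holds as well: $\delta_{k+u}=(k+u-1)\mu<1$ and, since $k\mu\le1$,
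\begin{align*}
\delta_{2u}+\delta_k+\theta_{k,2u}^2&=(k+2u-2)\mu+2uk\mu^2\\
&\le(k+4u-2)\mu<1.\qquad\blacksquare
\end{align*}

\end{document}
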